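\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\tm}{\tilde{\boldsymbol{m}}}
\newcommand{\Og}{\mathsf{O}}
\newcommand{\orb}{\mathcal{O}}

\begin{document}

\title{\textbf{A short proof of the pseudo-Riemannian VSI theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hervik showed that a tensor which is not characterised by its polynomial invariants has the ${\bf S}_1^G$-property, that a tensor with vanishing invariants (VSI) has the ${\bf N}^G$-property, and that a 4D neutral VSI metric is Walker or Kundt. We give short proofs of all three results, and correct the converse stated with the first. The first two come from a single inequality. For the third, we show that in a metric which is neither Walker nor Kundt, covariant differentiation raises the boost weights of every non-zero tensor until an invariant appears. The reason is that a raising operator of $\mathfrak{sl}_2$ is injective on negative weights. No curvature component is computed.
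\end{abstract}

\section{Introduction}

This paper concerns spaces of signature $(k,k+m)$, $k\ge1$, whose curvature is not determined by polynomial invariants, and above all VSI spaces, for which every such invariant is zero. Lorentzian VSI metrics are Kundt \cite{PPCM,CMPP}. Their algebraic structure is explained by the alignment theorem \cite{align,HOW}. Examples in other signatures were constructed in \cite{HC}. Hervik \cite{H} then extended the alignment theorem and its VSI corollary to all signatures, and proved that 4D neutral VSI metrics are Walker or Kundt. These are Theorems 2.1, 2.2 and 3.2 of \cite{H}, and Theorems \ref{thm:S}, \ref{thm:N} and \ref{thm:4D} below.

In \cite{H} the two algebraic theorems are deduced from the real Hilbert--Mumford criterion of Richardson and Slodowy \cite{RS}. We prove them directly. The ideas in this part are classical: reduction to boosts by the Cartan decomposition goes back to Richardson's argument in \cite{Birkes}, and minimal vectors come from \cite{KN,RS}. An elementary account of the general theory is given by B\"ohm and Lafuente \cite{BL}. Far less than that theory is needed here.

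The main simplification is in the 4D theorem, for which \cite{H} offers two arguments. One passes to a limit in a family of boosted differential equations. The other runs through the normal forms of the Ricci and Weyl tensors and computes up to eight covariant derivatives. We know of no later proof; in \cite{HHY} a boost limit on a neighbourhood is assumed. We replace these arguments by two short lemmas about an arbitrary tensor field, which use neither normal forms nor the Bianchi and Ricci identities. The closest earlier technique is that of Aadne and Wylleman \cite[Theorem 1]{AW}, who express the leading part of $\nabla T$ in Lorentzian signature through the leading part of $T$ and the derivative of the null direction. Our addition is to control such leading parts by $\mathfrak{sl}_2$ and to iterate.

We first fix notation, then treat tensors in any signature, and finally turn to the neutral case.

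\subsection{Boost weights}

We identify vectors with covectors and use null frames, in which
\[
\mathrm{d}s^2=2(\bl^1\bn^1+\dots+\bl^k\bn^k)+\delta_{ij}\bm^i\bm^j .
\]
For $\bla\in\mathbb{R}^k$, the boost $B_{\bla}$ multiplies $\bl^I$ by $e^{-\lambda_I}$ and $\bn^I$ by $e^{\lambda_I}$, and fixes the $\bm^i$. Let $T$ lie in a finite direct sum $V$ of tensor spaces. Then
\[
T=\sum_{\bb\in\mathbb{Z}^k}(T)_\bb,\qquad B_{\bla}(T)_\bb=e^{\bb\cdot\bla}(T)_\bb .
\]
We call $\bb$ a \emph{weight of $T$} if $(T)_\bb\ne0$. For a tensor of rank $r$ we have $\sum_I|b_I|\le r$.

\subsection{The ${\bf S}_1^G$- and ${\bf N}^G$-properties}

The tensor $T$ has the ${\bf S}_1^G$-property if, for some null frame and some $G\in GL(k)$, the first entry of $G\bb$ is non-positive for every weight $\bb$ of $T$. It has the ${\bf N}^G$-property if, instead, every $G\bb$ is non-zero and its first non-zero entry is negative. Equivalently, there are a null frame and a vector $\bla\ne0$ such that all weights of $T$ satisfy
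\begin{equation}\label{SN}
\bb\cdot\bla\le0\quad({\bf S}_1^G),\qquad\qquad \bb\cdot\bla<0\quad({\bf N}^G).
\end{equation}
Given $\bla$, take it as the first row of $G$. Given $G$ with rows $G_I$, take $\bla=G_1$ in the first case, and $\bla=\sum_I\varepsilon^{I}G_I$ with small $\varepsilon>0$ in the second.

\subsection{Orbits and invariants}

Put $\Og=O(k,k+m)$. Changing the null frame amounts to moving $T$ in its orbit $\orb(T)=\Og\,T$. Following \cite{H}, we say that $T$ is \emph{characterised by its invariants} if $\orb(T)$ is closed. An \emph{invariant} is an $\Og$-invariant polynomial on $V$ without constant term. By Weyl's theorem \cite{GW}, the invariants are the linear combinations of complete contractions of tensor products. A tensor is VSI if all invariants vanish on it. For a space one takes $T=R\oplus\nabla R\oplus\dots\oplus\nabla^qR$, where $R$ is the Riemann tensor. The space is VSI if this $T$ is VSI at every point and for every $q$.

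Declaring a null frame to be orthonormal defines an auxiliary Euclidean product $\langle\cdot,\cdot\rangle$ on tensors, in which different weights are orthogonal. The elements of $\Og$ which preserve it form a compact group $K$. The Cartan decomposition \cite{Knapp} says that every element of $\Og$ has the form $u'B_{\bla}u$ with $u,u'\in K$.

\section{Tensors not characterised by their invariants}

Let $h_j=u_j'B_{\bla_j}u_j$ be a sequence in $\Og$. Pass to a subsequence on which $u_j\to u$ and $u_j'\to u'$, and put $S=uT$. For every weight $\bb$ of $S$,
\begin{equation}\label{key}
\|h_jT\|\ \ge\ e^{\bb\cdot\bla_j}\,\|(u_jT)_\bb\|,\qquad\text{and}\qquad (u_jT)_\bb\to(S)_\bb\ne0 .
\end{equation}
We use this notation throughout the section.

\begin{thm}\label{thm:S}
{\rm(i)} A tensor $T$ which is not characterised by its invariants has the ${\bf S}_1^G$-property.

{\rm(ii)} More precisely, $T$ is not characterised by its invariants if and only if it has the ${\bf S}_1^G$-property for a frame and a $\bla$ such that $\lim_{t\to\infty}B_{t\bla}T\notin\orb(T)$.
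\end{thm}

In \cite{H} the implication (i) is proved, but an equivalence is stated without the condition on the limit. That condition cannot be omitted: the metric tensor has only the weight $0$, and its orbit is a point. Part (ii) is not used in the rest of the paper.

\begin{proof}[Proof of {\rm(i)}]
Let $h_jT$ converge to a point outside $\orb(T)$. Then $h_j$ has no convergent subsequence, so $|\bla_j|\to\infty$. We may assume that $\bla_j/|\bla_j|$ tends to a unit vector $\bla$. By (\ref{key}), $\bb\cdot\bla_j$ is bounded above for every weight $\bb$ of $S$. Hence $\bb\cdot\bla\le0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The ``if'' part is clear. For the other part, let $T'$ have least norm in $\overline{\orb(T)}$. We show that a boost limit of $T$ lies in $\orb(T')$, and that $\orb(T')$ is closed. If $\orb(T)$ is not closed, these two orbits are then different, as required.

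\emph{The limit.} Take $h_jT\to T'$. Replacing $T'$ by $u'^{-1}T'$, we have $B_{\bla_j}u_jT\to T'$. For each weight $\bb$ of $S$ it follows that $e^{\bb\cdot\bla_j}$ has a limit $a_\bb\ge0$, and that $(T')_\bb=a_\bb(S)_\bb$. So $B_{\bla_j}S$ converges to an orthogonal projection of $T'$, which by minimality is $T'$ itself. Split $\bla_j=\mu_j+\nu_j$, with $\mu_j$ in the span of the weights having $a_\bb>0$ and $\nu_j$ orthogonal to it (compare the abelian case in \cite{BL}). Then $\mu_j$ has a limit $\mu$, and $\bb\cdot\nu_j\to-\infty$ whenever $a_\bb=0$. Thus $\bla=\nu_j$, for a large $j$, gives $\lim_{t\to\infty}B_{t\bla}S=B_{-\mu}T'$.

\emph{Closedness.} Suppose that $\orb(T')$ is not closed. Apply the proof of (i) to $T'$, choosing each $h_j$ to have least Euclidean matrix norm among the elements of $\Og$ taking $T'$ to $h_jT'$. The resulting $B_{\bla}$ stretches no component of $uT'$, and by minimality it shortens none. So it fixes $uT'$, and $h_j'=h_ju^{-1}B_{-\bla}u$ also takes $T'$ to $h_jT'$. Along a subsequence, $B_{\bla_j}/\|B_{\bla_j}\|$ tends to a diagonal matrix $D$ of norm one. Since $\bla_j/|\bla_j|\to\bla$ and $|\bla_j|\to\infty$, the matrix $D$ is supported on frame vectors stretched by $B_{\bla}$. Therefore $\|h_j'\|/\|h_j\|\to\|DB_{-\bla}\|<1$, contrary to the choice of $h_j$.
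\end{proof}

\subsection{Vanishing invariants}

\begin{thm}\label{thm:N}
The following conditions on a tensor $T$ are equivalent.
\begin{enumerate}
\item $T$ is VSI.
\item Every operator formed from $T$ by tensor products, contractions, and raising or lowering indices is nilpotent.
\item $T$ has the ${\bf N}^G$-property.
\end{enumerate}
\end{thm}

\begin{proof}
The traces of the powers of such an operator are invariants, and every complete contraction is the trace of such an operator. This gives $1\Leftrightarrow2$. If 3 holds, then $B_{t\bla}T\to0$ as $t\to\infty$, which gives 1.

Assume 1. It suffices to find a sequence with $h_jT\to0$. Indeed, (\ref{key}) then gives $\bb\cdot\bla_j\to-\infty$ for each of the finitely many weights of $S$, so a single $\bla_j$ satisfies (\ref{SN}). Let $T'$ have least norm in $\overline{\orb(T)}$. It is VSI by continuity, and we must show that $T'=0$.

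Every element of the complexified group $\Og_{\mathbb C}$ has a polar decomposition $we^Z$. Here $w$ lies in the compact group $\mathsf U$ of unitary elements of $\Og_{\mathbb C}$, and $Z=P+iA$ with $P,A\in\mathfrak{so}(k,k+m)$ symmetric and antisymmetric respectively. Minimality gives $\langle PT',T'\rangle=0$, and antisymmetry gives $\langle AT',T'\rangle=0$. Since $Z$ is Hermitian and $e^x\ge1+x$,
\begin{equation}\label{KN}
\|we^ZT'\|^2\ge\langle(1+2Z)T',T'\rangle=\|T'\|^2 .
\end{equation}
Now let $f$ be a polynomial vanishing on $\Og_{\mathbb C}T'$. Its average $\bar f$ over $\mathsf U$ is $\Og_{\mathbb C}$-invariant, so $f(0)=\bar f(0)=\bar f(T')=0$. Thus $0$ is in the Zariski closure of $\Og_{\mathbb C}T'$. The image of a morphism of complex varieties is constructible, and so has the same Zariski and Euclidean closures \cite{Mumford}. By (\ref{KN}), $T'=0$.
\end{proof}

\section{VSI metrics in 4D neutral signature}

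Now let $k=2$, $m=0$. As in \cite{Law,H}, put $(\bl,\bn,\bm,\tm)=(\bl^1,\bn^1,\bl^2,-\bn^2)$, so that $\mathrm{d}s^2=2\bl\bn-2\bm\tm$. These four vectors have weights $(-1,0)$, $(1,0)$, $(0,-1)$ and $(0,1)$.

\subsection{Walker and Kundt metrics}

For a smooth null frame, define one-forms $\theta$ and $\tilde\theta$ by
\[
\nabla_X\bl\equiv\theta(X)\,\tm+\tilde\theta(X)\,\bm\pmod{\bl}.
\]
On $\bl,\bm,\tm,\bn$ the values of $\theta$ are the spin coefficients $\kappa,\sigma,\rho,\tau$, and those of $\tilde\theta$ are $\tilde\kappa,\tilde\rho,\tilde\sigma,\tilde\tau$.

A metric is \emph{Walker} if it has a parallel field of null 2-planes \cite{Walker}. The plane spanned by $\bl,\bm$ is parallel exactly when $\theta=0$. The plane spanned by $\bl,\tm$ is parallel exactly when $\tilde\theta=0$.

A metric is \emph{Kundt} if it has a geodesic null congruence without expansion, shear or twist. The vector $\bl$ generates one exactly when $\theta$ and $\tilde\theta$ both vanish on $\bl,\bm,\tm$.

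\subsection{Raising operators}

Let $H_1,H_2\in\mathfrak{so}(2,2)$ be the boost generators, which multiply $(T)_\bb$ by $b_1$ and $b_2$. Define $E,\tilde E\in\mathfrak{so}(2,2)$ by
\[
E:\ \bl\mapsto\tm,\ \ \bm\mapsto\bn;\qquad\qquad \tilde E:\ \bl\mapsto\bm,\ \ \tm\mapsto\bn,
\]
with the other frame vectors sent to zero. They act on tensors as derivations and shift weights by $(1,1)$ and $(1,-1)$. Their transposes $E^t,\tilde E^t$ produce the opposite shifts. These six elements span $\mathfrak{so}(2,2)$, so
\begin{equation}\label{conn}
\nabla_X=\partial_X+\theta(X)E+\tilde\theta(X)\tilde E+(\text{a combination of }H_1,H_2,E^t,\tilde E^t),
\end{equation}
where $\partial_X$ differentiates frame components. Moreover,
\begin{equation}\label{nabla}
\nabla T=\bn\otimes\nabla_{\bl}T+\bl\otimes\nabla_{\bn}T-\tm\otimes\nabla_{\bm}T-\bm\otimes\nabla_{\tm}T .
\end{equation}
The exchange $\bm\leftrightarrow\tm$ swaps $(\theta,E)$ with $(\tilde\theta,\tilde E)$ and changes the sign of $b_2$.

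We need one algebraic fact. For $\alpha\beta\ne0$,
\begin{equation}\label{inj}
\begin{array}{lcl}
E&\text{is injective on tensors with}&b_1+b_2<0,\\
\tilde E&\text{is injective on tensors with}&b_1-b_2<0,\\
\alpha E+\beta\tilde E&\text{is injective on tensors with}&b_1<0 .
\end{array}
\end{equation}
To see this, let $Y$ be one of these three operators. Let $Y'$ be $E^t$, $\tilde E^t$ or $\alpha^{-1}E^t+\beta^{-1}\tilde E^t$, respectively. Then $H=[Y,Y']$ is $H_1+H_2$, $H_1-H_2$ or $2H_1$, and $[H,Y']=-2Y'$. If $S\ne0$, $YS=0$ and $HS=hS$, induction gives $YY'^{\,j}S=j(h-j+1)Y'^{\,j-1}S$. The first $j$ with $Y'^{\,j}S=0$ yields $h=j-1\ge0$, which proves (\ref{inj}).

\subsection{The Walker--Kundt theorem}

\begin{thm}\label{thm:4D}
A 4D neutral VSI metric is Walker or Kundt.
\end{thm}

As in \cite{H}, where the argument takes place near regular points, this is a local statement. Precisely, we prove that every point of an open dense set has a neighbourhood on which the metric is Walker or Kundt.

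In the next two lemmas we work with a smooth null frame on an open set $\Omega$, on which each of the eight spin coefficients above vanishes either everywhere or nowhere. A weight of a tensor field $T$ is a $\bb$ for which $(T)_\bb$ is not identically zero on $\Omega$.

\begin{lem}\label{lem:side}
Suppose that $\theta\ne0$, and let $\bb$ be a weight of a tensor field $T$ of rank $r$. Then one of $T,\nabla T,\dots,\nabla^rT$ has a weight $\bc$ with $c_1\ge b_1$ and $c_1+c_2\ge0$.
\end{lem}

\begin{proof}
Since $b_1+b_2\ge-r$, it is enough to prove the following step and repeat it: if $b_1+b_2<0$, then $T$ or $\nabla T$ has a weight $\bc$ with $c_1\ge b_1$ and $c_1+c_2>b_1+b_2$.

Suppose that $T$ has no such weight. Choose a frame vector $X$ with $\theta(X)\ne0$. By (\ref{conn}),
\[
(\nabla_XT)_{\bb+(1,1)}=\theta(X)\,E(T)_\bb ,
\]
because the remaining terms involve the parts of $T$ of weights $\bb+(0,2)$, $\bb+(1,1)$, $\bb+(2,0)$ and $\bb+(2,2)$, which vanish. The right-hand side is non-zero by (\ref{inj}). By (\ref{nabla}), $\nabla T$ has a weight which differs from $\bb+(1,1)$ by $(\pm1,0)$ or $(0,\pm1)$. This is the required $\bc$.
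\end{proof}

\begin{lem}\label{lem:up}
Suppose that $\theta\ne0$, $\tilde\theta\ne0$, and $\bl$ is not Kundt. If a tensor field $T$ of rank $r$ has a weight with $b_1=s<0$, then one of $T,\nabla T,\dots,\nabla^{r+1}T$ has a weight with $b_1>s$.
\end{lem}

\begin{proof}
Suppose not. Choose $X\in\{\bl,\bm,\tm\}$ with $Y=\theta(X)E+\tilde\theta(X)\tilde E\ne0$. Let $S$ be any of $T,\dots,\nabla^rT$, and let $S_s$ be its part with $b_1=s$. By (\ref{conn}), the part of $\nabla_XS$ with $b_1=s+1$ is $YS_s$. As $X\ne\bn$, this contributes to $\nabla S$ in (\ref{nabla}) with $b_1\ge s+1$. Hence
\begin{equation}\label{kill}
YS_s=0 .
\end{equation}
If both coefficients of $Y$ are non-zero, (\ref{kill}) for $S=T$ contradicts (\ref{inj}). Otherwise, exchanging $\bm$ and $\tm$ if necessary, $Y$ is a non-zero multiple of $\tilde E$. By Lemma \ref{lem:side}, some $S$ has a weight $\bc$ with $c_1=s$ and $c_1+c_2\ge0$. Then $c_1-c_2\le2s<0$, so $\tilde E(S)_\bc\ne0$ by (\ref{inj}). This again contradicts (\ref{kill}).
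\end{proof}

Theorem \ref{thm:N} provides a frame at each point separately. To make it smooth we use a standard selection principle \cite{BCR,vdD}: if $A\to B$ is a surjective semialgebraic map, then $B$ is a finite union of smooth embedded submanifolds, over each of which the map has a smooth section.

\begin{lem}\label{lem:frame}
Let $T$ be a finite direct sum of smooth tensor fields which is VSI at each point. Every non-empty open set contains a non-empty open set with a smooth null frame and a constant $\bla$ such that $\bb\cdot\bla<0$ for all weights of $T$.
\end{lem}

\begin{proof}
Only finitely many weights occur in $V$, so a finite set $L$ of vectors $\bla$ realises all the sign patterns of $\bb\cdot\bla$. The set
\[
A=\{(S,h,\bla)\in V\times\Og\times L:\ (hS)_\bb=0\text{ whenever }\bb\cdot\bla\ge0\}
\]
is semialgebraic. By Theorem \ref{thm:N} it projects onto the set $B$ of VSI tensors. In any smooth local null frame, $T$ is a smooth map with values in $B$. The preimages of the submanifolds of $B$ form a finite cover by locally closed sets, so one of them contains an open ball. On this ball the section gives a smooth change of frame $h$ and a constant $\bla$.
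\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4D}]
Inside any non-empty open set, choose $\Omega$, a frame and $\bla$ by applying Lemma \ref{lem:frame} to $R\oplus\dots\oplus\nabla^{34}R$. Relabelling the frame permutes $\lambda_1,\lambda_2$ and changes their signs, so we may assume $\lambda_1\ge\lambda_2\ge0$. Since
\[
\bb\cdot\bla=(\lambda_1-\lambda_2)\,b_1+\lambda_2\,(b_1+b_2),
\]
none of $R,\dots,\nabla^{34}R$ has a weight with both $b_1\ge0$ and $b_1+b_2\ge0$. Shrink $\Omega$ so that each spin coefficient vanishes everywhere or nowhere.

Suppose that the metric is neither Walker nor Kundt on any open ball in $\Omega$. Then $R\ne0$, and Lemmas \ref{lem:side} and \ref{lem:up} apply. The tensor $R$ has rank $4$, and its antisymmetries give $b_1\ge-2$. By Lemma \ref{lem:up}, some $\nabla^qR$ with $q\le5$ has a weight with $b_1\ge-1$. This tensor has rank at most $9$, so by the same lemma some $\nabla^qR$ with $q\le15$ has a weight with $b_1\ge0$. That tensor has rank at most $19$, so by Lemma \ref{lem:side} some $\nabla^qR$ with $q\le34$ has a weight with $b_1\ge0$ and $b_1+b_2\ge0$. This is a contradiction.
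\end{proof}

\section{Discussion}

The ${\bf S}_1^G$- and ${\bf N}^G$-properties both come from the inequality (\ref{key}), applied to a convergent sequence and to a sequence tending to zero. The Walker--Kundt alternative comes from (\ref{inj}). Failure of the Walker condition lets us raise $b_1+b_2$ or $b_1-b_2$ without lowering $b_1$, and failure of the Kundt condition then lets us raise $b_1$.

The proof uses almost nothing about the Riemann tensor. Any tensor field $T$ of rank $r$ has $b_1\ge-r$, so at most $r$ applications of Lemma \ref{lem:up} give the same contradiction. Hence, if all invariants of $T$ and its covariant derivatives vanish on a 4D neutral space, the metric is locally Walker or Kundt on an open dense subset of $\{T\ne0\}$. This is a neutral counterpart of the Kundt condition found by Ortaggio and Pravda \cite{OP} for Lorentzian VSI $p$-forms.

We have not optimised the number of derivatives. The order $34$ results from the crudest count, whereas the explicit computation in \cite{H} stops at order $8$.

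\begin{thebibliography}{99}

\bibitem{AW} M.~T. Aadne and L. Wylleman, Progress on the Kundt conjecture, arXiv:2202.00608.

\bibitem{Birkes} D. Birkes, Orbits of linear algebraic groups, \emph{Ann. of Math.} \textbf{93} (1971) 459.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998, Chapters 2 and 9.

\bibitem{BL} C. B\"ohm and R.~A. Lafuente, Real geometric invariant theory, arXiv:1701.00643.

\bibitem{CMPP} A. Coley, R. Milson, V. Pravda and A. Pravdov\'a, Vanishing scalar invariant spacetimes in higher dimensions, arXiv:gr-qc/0410070.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998, Chapters 6 and 7.

\bibitem{GW} R. Goodman and N.~R. Wallach, \emph{Symmetry, Representations, and Invariants}, Springer, 2009.

\bibitem{align} S. Hervik, A spacetime not characterised by its invariants is of aligned type II, arXiv:1109.2551.

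\bibitem{H} S. Hervik, Pseudo-Riemannian VSI spaces II, \emph{Class. Quantum Grav.} \textbf{29} (2012) 095011; arXiv:1504.01616.

\bibitem{HC} S. Hervik and A. Coley, Pseudo-Riemannian VSI spaces, \emph{Class. Quantum Grav.} \textbf{28} (2011) 015008.

\bibitem{HHY} S. Hervik, A. Haarr and K. Yamamoto, $\mathcal I$-degenerate pseudo-Riemannian metrics, arXiv:1410.4347.

\bibitem{HOW} S. Hervik, M. Ortaggio and L. Wylleman, Minimal tensors and purely electric or magnetic spacetimes of arbitrary dimension, arXiv:1203.3563.

\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, \emph{Lecture Notes in Math.} \textbf{732} (1979) 233.

\bibitem{Knapp} A.~W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Law} P.~R. Law, Spin coefficients for four-dimensional neutral metrics, and null geometry, \emph{J. Geom. Phys.} \textbf{59} (2009) 1087.

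\bibitem{Mumford} D. Mumford, \emph{Algebraic Geometry I: Complex Projective Varieties}, Springer, 1976, Chapter 2.

\bibitem{OP} M. Ortaggio and V. Pravda, Electromagnetic fields with vanishing scalar invariants, arXiv:1506.04538.

\bibitem{PPCM} V. Pravda, A. Pravdov\'a, A. Coley and R. Milson, All spacetimes with vanishing curvature invariants, arXiv:gr-qc/0209024.

\bibitem{RS} R.~W. Richardson and P.~J. Slodowy, Minimum vectors for real reductive algebraic groups, \emph{J. London Math. Soc.} \textbf{42} (1990) 409.

\bibitem{Walker} A.~G. Walker, Canonical form for a Riemannian space with a parallel field of null planes, \emph{Quart. J. Math.} \textbf{1} (1950) 69.

\end{thebibliography}

\end{document}
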